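\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The gap for absolute convergence of vector valued Dirichlet series:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest distance between the abscissas of absolute and of weak absolute
convergence of a Dirichlet series in an infinite dimensional Banach space $X$
was shown by Bonet to be $1-1/\Cot(X)$. A short proof from first principles is
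presented. The theorem of Maurey and Pisier, on which the original argument
rests, is replaced by a second moment computation for a randomly permuted sum.
The characterization of nuclear Fr\'echet spaces by this distance is also
obtained, without eigenvalue estimates.
\end{abstract}

\section{Introduction and preliminaries}

Cotype entered the theory of Dirichlet series with the work of Defant,
Garc\'{\i}a, Maestre and P\'erez-Garc\'{\i}a \cite{DGMP} on Bohr's strip of
uniform but not absolute convergence. Bonet \cite{Bonet} considered instead the
strip on which a series converges absolutely for the weak topology but not for
the original one. He proved that its maximal width $G_a(X)$ equals
$1-1/\Cot(X)$ for every infinite dimensional Banach space $X$, and that a
Fr\'echet space is nuclear precisely when $G_a(X)<1/2$. The Banach space formula
was found independently, with a different treatment of the lower estimate, by
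Defant, P\'erez and Sevilla-Peris \cite[Section 3.1]{DPS}, who also showed that
the maximal width is attained.

The upper estimate in the formula is H\"older's inequality. The lower estimate
is deduced in \cite{Bonet} from the theorems of Dvoretzky--Rogers and
Bessaga--Pe{\l}czy\'nski and, above all, from the description of $\Cot(X)$ by
$(p,1)$-summing norms due to Maurey and Pisier \cite{MP}; see
\cite[Chapter 14]{DJT}. That description is where the difficulty lies.
Talagrand \cite{Tal} obtained a sharper form of it by concentration of measure;
see also Junge \cite{Junge}. Our aim is to prove Bonet's formula without any of
these results. The statements below are known, and the contribution is their
proof.

We show in Lemma \ref{finite} that $G_a(X)<r$ implies an inequality for finite
families of vectors. In an infinite dimensional Banach space this inequality
forces $r\geq 1/2$ (Proposition \ref{half}) and cotype $q$ for all $q>1/(1-r)$
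(Proposition \ref{cotype}). The proof of the second fact is the main point of
the paper. The formula follows in Theorem \ref{main}, for finite and infinite
cotype at once, and nothing beyond the Hahn--Banach theorem and the uniform
boundedness principle is needed to reach it. The equivalent forms of the
condition $G_a(X)=1$ are derived in Theorem \ref{infinite}. Nuclear spaces are
treated in Theorem \ref{nuclear}, where the result of K\"onig, Retherford and
Tomczak-Jaegermann \cite{KRT} used in \cite{Bonet} is avoided. There we quote
only the textbook fact that a product of two $2$-summing operators is nuclear.
The ideas taken from earlier work are identified next to the proofs.

All spaces $X$ are complex, non-zero, Hausdorff, locally convex and sequentially
complete. We write $X'$ for the dual and $cs(X)$ for the set of continuous
seminorms. For a Dirichlet series $D=\sum_n a_n n^{-s}$ with $a_n\in X$, put
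\begin{align*}
\sigma_a(D)&:=\inf\Big\{t\in\R \ \Big|\ \sum_n \alpha(a_n)n^{-t}<\infty
   \text{ for all } \alpha\in cs(X)\Big\},\\
\sigma_a^w(D)&:=\inf\Big\{t\in\R \ \Big|\ \sum_n |x'(a_n)|n^{-t}<\infty
   \text{ for all } x'\in X'\Big\}.
\end{align*}
The \textit{gap for absolute convergence} is
$G_a(X):=\sup_D(\sigma_a(D)-\sigma_a^w(D))$, where $D$ runs over the series with
$\sigma_a(D)\in\R$. These are the series with finite abscissa of convergence
$\sigma_c(D)$, because $\sigma_c(D)\leq\sigma_a(D)\leq\sigma_c(D)+1$.

A sequence $(b_n)_n$ is \textit{weakly summable} if $\sum_n|x'(b_n)|<\infty$ for
all $x'\in X'$. In this case the set
\begin{equation}\label{bounded}
\Big\{\sum_{n=1}^N t_nb_n \ \Big|\ N\in\N,\ |t_n|\leq 1\Big\}
\end{equation}
is weakly bounded, hence bounded. In particular $(a_nn^{-t})_n$ is bounded for
$t>\sigma_a^w(D)$. Thus $\sigma_a^w(D)\leq\sigma_a(D)\leq\sigma_a^w(D)+1$, and
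$0\leq G_a(X)\leq 1$.

Given $r>0$, we say that $X$ has \textit{property $(P_r)$} if for each
$\alpha\in cs(X)$ there is $\beta\in cs(X)$ such that
\begin{equation}\label{Pr}
\sum_{i=1}^N\alpha(x_i)\leq N^r\max_{A\subset\{1,\dots,N\}}
\beta\Big(\sum_{i\in A}x_i\Big)
\qquad (N\in\N,\ x_1,\dots,x_N\in X).
\end{equation}
The case $N=1$ shows that $\alpha\leq\beta$. Passing from abscissas to
inequalities of this kind is a familiar step; compare \cite[Theorem 2.4]{MQ} and
\cite[Section 2.1]{DPS}.

\begin{lemma}\label{finite}
A Fr\'echet space $X$ with $G_a(X)<r$ has property $(P_r)$.
\end{lemma}

\begin{proof}
Let $(\beta_j)_j$ be an increasing fundamental sequence of seminorms, and
suppose that for some $\alpha$ no $\beta$ satisfies \eqref{Pr}. We construct
$(a_n)_n$ in consecutive blocks. Let $L\geq 0$ be the total length of the first
$j-1$ blocks. Since \eqref{Pr} fails for $\beta=2^j(L+1)^r\beta_j$, we find,
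after scaling, $x_1,\dots,x_N$ with
$$
\sum_{i=1}^N\alpha(x_i)=(L+1)^rN^r,\qquad
\max_A\beta_j\Big(\sum_{i\in A}x_i\Big)<2^{-j}.
$$
The $j$th block is $a_{L+i}:=x_i$, $1\leq i\leq N$. Set $D:=\sum_n a_nn^{-s}$.

As $L+i\leq(L+1)N$, each block contributes at least $1$ to
$\sum_n\alpha(a_n)n^{-r}$. Moreover $a_n\to0$, so $r\leq\sigma_a(D)\leq 1$.
Given $x'\in X'$, there is $c>0$ with $|x'|\leq c\beta_j$ for all large $j$.
Complex numbers satisfy $\sum_i|z_i|\leq 4\max_A|\sum_{i\in A}z_i|$, so for these
$j$ the $j$th block contributes at most $4c2^{-j}$ to $\sum_n|x'(a_n)|$.
Hence $\sigma_a^w(D)\leq0$ and $G_a(X)\geq r$, a contradiction.
\end{proof}

The norm of a Hilbert space $E$ is denoted by $|\cdot|$. For a linear map
$u:E\to X$ and $\alpha\in cs(X)$ we set $\|u\|_\alpha:=\sup_{|h|\leq1}\alpha(uh)$.
The next lemma is a bare version of two classical devices: the selection of
orthonormal vectors usually attributed to Lewis, and the multiplicativity of
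Pietsch's Weyl numbers \cite{Pietsch}.

\begin{lemma}\label{hilbert}
Let $X$ have property $(P_r)$ with $r<1/2$, and let $\alpha\in cs(X)$. There are
$m\in\N$ and $\gamma\in cs(X)$, $\gamma\geq\alpha$, such that for every finite
dimensional Hilbert space $E$, every linear map $u:E\to X$ and every $n\in\N$,
some subspace $F\subset E$ of codimension at most $mn$ satisfies
$\|u|_F\|_\alpha\leq n^{-2}\|u\|_\gamma$.
\end{lemma}

\begin{proof}
Put $\delta:=1/2-r$ and take $\beta$ as in \eqref{Pr}. Choose a maximal, possibly
empty, orthonormal system $(h_i)_i$ in $E$ with
$\alpha(uh_i)>n^{-\delta}\|u\|_\beta$ for all $i$. It has fewer than $n$
elements, since otherwise \eqref{Pr} would give
$$
n^{1-\delta}\|u\|_\beta<\sum_{i=1}^n\alpha(uh_i)
\leq n^r\sqrt n\,\|u\|_\beta=n^{1-\delta}\|u\|_\beta .
$$
By maximality, its orthogonal complement $F$ satisfies
$\|u|_F\|_\alpha\leq n^{-\delta}\|u\|_\beta$.

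Now fix an integer $m\geq2/\delta$ and seminorms
$\alpha=\alpha_0\leq\alpha_1\leq\dots\leq\alpha_m=:\gamma$ such that each pair
$(\alpha_{l-1},\alpha_l)$ satisfies \eqref{Pr}. Apply the previous step to these
pairs for $l=m,m-1,\dots,1$, each time inside the subspace just obtained.
\end{proof}

\section{The gap in Banach spaces}

In this section $X$ is a Banach space and $(\varepsilon_i)_i$ are independent
random signs, taking the values $\pm1$ with probability $1/2$. We write
\begin{align*}
R(x_1,\dots,x_N)&:=\Big(\E\Big\|\sum_{i=1}^N\varepsilon_ix_i\Big\|^2\Big)^{1/2},\\
W(x_1,\dots,x_N)&:=\max_{|t_i|\leq1}\Big\|\sum_{i=1}^Nt_ix_i\Big\|
=\sup_{\|x'\|\leq1}\sum_{i=1}^N|x'(x_i)|.
\end{align*}
Let $2\leq p<\infty$. The space $X$ has \textit{cotype $p$} if there is $c>0$ with
$(\sum_i\|x_i\|^p)^{1/p}\leq c\,R(x_1,\dots,x_N)$ for all finite families. The
identity $\Id_X$ is \textit{$(p,1)$-summing} if the same holds with $W$ in place
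of $R$. Since $R\leq W$, the first property implies the second. The infimum of
the cotypes of $X$ is $\Cot(X)$, and $\Cot(X)=\infty$ if there is none.

\begin{proposition}\label{half}
An infinite dimensional Banach space $X$ does not have property $(P_r)$ for any
$r<1/2$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{hilbert}, applied to the norm, provides $m$ and
$\gamma\leq c\|\cdot\|$. Let $n\in\N$ and $d:=mn+1$. In a $d$-dimensional subspace
of $X$ take an Auerbach basis, that is, unit vectors $x_1,\dots,x_d$ whose
determinant has maximal modulus. By Cramer's rule the coordinate functionals have
norm one. Hence $uh:=\sum_ih_ix_i$ satisfies
$$
d^{-1/2}|h|\leq\max_i|h_i|\leq\|uh\|\leq d^{1/2}|h|\qquad(h\in\ell_2^d).
$$
The subspace $F$ of the lemma is non-zero, so $d^{-1/2}\leq cn^{-2}d^{1/2}$.
This says that $n^2\leq c(mn+1)$, which is false for large $n$.
\end{proof}

The upper estimate is proved as in \cite{Bonet}.

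\begin{proposition}\label{upper}
If $\Id_X$ is $(p,1)$-summing, in particular if $X$ has cotype $p$, then
$G_a(X)\leq1-1/p$.
\end{proposition}

\begin{proof}
Let $D=\sum_na_nn^{-s}$, $t>\sigma_a^w(D)$ and $b_n:=a_nn^{-t}$. The set
\eqref{bounded} is bounded, so $\sum_n\|b_n\|^p<\infty$. H\"older's inequality
gives $\sum_n\|b_n\|n^{-\rho}<\infty$ for $\rho>1-1/p$. Thus
$\sigma_a(D)\leq t+1-1/p$.
\end{proof}

We come to the main step. Property $(P_r)$ involves the largest subsum of a
family, whereas cotype involves an average. To connect the two we put the vectors
in random order and give them random signs. A functional norming one part of a
short sum is then small on the other part, so a subsum cannot be much larger than
the whole sum.

\begin{proposition}\label{cotype}
If a Banach space $X$ has property $(P_r)$ with $1/2\leq r<1$, then $X$ has
cotype $q$ for every $q>1/(1-r)$.
\end{proposition}

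\begin{proof}
There is $C>0$ such that \eqref{Pr} holds for $\alpha=\|\cdot\|$ and
$\beta=C\|\cdot\|$. Fix $\theta$ with $1/q<\theta<1-r$, so that $\theta<1/2$, and
fix $k\in\N$ so large that $Ck^{r-1}\leq\frac12k^{-\theta}$.

Let $x_1,\dots,x_N\in X$ and $R:=R(x_1,\dots,x_N)$. By Jensen's inequality,
deleting vectors does not increase $R$. By the orthogonality of the signs,
\begin{equation}\label{weak}
\sum_{l=1}^N|x'(x_l)|^2=\E\Big|x'\Big(\sum_{l=1}^N\varepsilon_lx_l\Big)\Big|^2
\leq R^2\qquad(\|x'\|\leq1).
\end{equation}
Let $\pi$ be a uniformly distributed permutation of $\{1,\dots,N\}$, independent
of the signs, and put
$$
S_I:=\sum_{i\in I}\varepsilon_ix_{\pi(i)},\qquad I\subset\{1,\dots,N\}.
$$
The number $\E\|S_I\|$ depends only on $n=|I|$, and we call it $f(n)$. We have
$f(1)=\frac1N\sum_i\|x_i\|$ and $f(n)\leq R$ for all $n$.

\medskip
\noindent\textit{Step 1. If $I\subset M\subset\{1,\dots,N\}$, then}
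\begin{equation}\label{subsum}
\E\big(\|S_I\|-\|S_M\|\big)^+\leq R\sqrt{|M|/N}.
\end{equation}
We may assume $I\neq M$. Condition on $(\varepsilon_i,\pi(i))_{i\in I}$, and write
$\E_I$ for the conditional expectation. The vector $S_I$ is now fixed. Choose $x'$
with $\|x'\|\leq1$ and $x'(S_I)=\|S_I\|$. Then
$$
\|S_I\|=x'(S_M)-x'(S_{M\setminus I})\leq\|S_M\|+|x'(S_{M\setminus I})|.
$$
The remaining signs are still independent of each other and of $\pi$, and each
$\pi(i)$, $i\notin I$, is uniformly distributed on the complement of $\pi(I)$.
Therefore, by \eqref{weak},
$$
\E_I|x'(S_{M\setminus I})|^2
=\frac{|M|-|I|}{N-|I|}\sum_{l\notin\pi(I)}|x'(x_l)|^2\leq\frac{|M|}{N}R^2 .
$$
The Cauchy--Schwarz inequality yields \eqref{subsum}.

\medskip
\noindent\textit{Step 2. If $kn\leq N$, then}
\begin{equation}\label{growth}
f(n)\leq\tfrac12k^{-\theta}\Big(f(kn)+2^kR\sqrt{kn/N}\Big).
\end{equation}
Let $M$ be the union of disjoint sets $I_1,\dots,I_k$ of cardinality $n$, and let
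$I$ run over the $2^k$ unions of some of these sets. By \eqref{Pr},
$$
\sum_{j=1}^k\|S_{I_j}\|\leq Ck^r\max_I\|S_I\|
\leq Ck^r\Big(\|S_M\|+\sum_I\big(\|S_I\|-\|S_M\|\big)^+\Big).
$$
Take expectations, use \eqref{subsum} and divide by $k$.

\medskip
\noindent\textit{Step 3. Conclusion.}
Choose $n\in\{1,\dots,N\}$ for which $n^{-\theta}f(n)$ is largest. Then
$$
f(n)\leq2^kR\sqrt{kn/N}.
$$
Indeed, if $kn\leq N$ this follows from \eqref{growth}, because
$k^{-\theta}f(kn)\leq f(n)$; and if $kn>N$ it follows from $f(n)\leq R$. Put
$K:=2^k\sqrt k$. Since $\theta<1/2$,
$$
\min_i\|x_i\|\leq f(1)\leq n^{-\theta}f(n)
\leq KR\,n^{1/2-\theta}N^{-1/2}\leq KR\,N^{-\theta}.
$$
The constant $K$ does not depend on the family. Arrange the vectors so that
$\|x_1\|\geq\dots\geq\|x_N\|$ and apply this estimate to $x_1,\dots,x_l$. We get
$\|x_l\|\leq KR\,l^{-\theta}$ for every $l\leq N$. Hence
$\sum_l\|x_l\|^q\leq K^qR^q\sum_{l=1}^\infty l^{-q\theta}$, and the series
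converges because $q\theta>1$.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.6 and 3.8]{Bonet}}]\label{main}
Every infinite dimensional Banach space $X$ satisfies
$$
G_a(X)=1-\frac1{\Cot(X)},
$$
where $1/\infty=0$.
\end{theorem}

\begin{proof}
Proposition \ref{upper} and the bound $G_a(X)\leq1$ give
$G_a(X)\leq1-1/\Cot(X)$. The reverse inequality is trivial if $G_a(X)=1$.
Otherwise let $G_a(X)<r<1$. By Lemma \ref{finite}, $X$ has property $(P_r)$. Then
$r\geq1/2$ by Proposition \ref{half}, and $\Cot(X)\leq1/(1-r)$ by Proposition
\ref{cotype}. Thus $1-1/\Cot(X)\leq r$, and we let $r$ decrease to $G_a(X)$.
\end{proof}

\begin{remark}
The statement of Proposition \ref{cotype} is a form of the theorem of Maurey and
Pisier \cite{MP}. Every proof of Theorem \ref{main} has to establish or quote
such a result: together with Proposition \ref{upper}, the formula shows that
$\Cot(X)\leq p$ whenever $\Id_X$ is $(p,1)$-summing.

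The closest earlier argument known to us is Talagrand's \cite[Section 4]{Tal},
which is reworked in \cite[Section 1]{Junge}. The idea of applying the summing
inequality to $k$ blocks of a random sum, in order to compare the lengths $n$ and
$kn$, comes from there. In that approach one first selects blocks which are
already large, and then regroups them by means of concentration of measure for
Gaussian sums. The estimate \eqref{subsum} takes the place of both steps, since
its error term is small even for blocks of length one. It can be seen as a finite
analogue of the unconditionality of spreading models of weakly null sequences,
which goes back to Brunel and Sucheston \cite{BS}. We do not recover Talagrand's
endpoint theorem, that a $(q,1)$-summing identity with $q>2$ gives cotype $q$
itself. It is not needed for the formula.
\end{remark}

\begin{remark}
The attainment of the gap, proved in \cite{DPS}, also follows. Let $X$ be
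infinite dimensional and $g:=1-1/\Cot(X)$. By Propositions \ref{half} and
\ref{cotype}, $(P_r)$ fails for all $0<r<g$. Carry out the construction of Lemma
\ref{finite} with $\alpha=\beta_j=\|\cdot\|$, using in the $j$th block an exponent
$r_j\in\,]0,g[$, where $r_j\to g$. The resulting series has $\sigma_a^w(D)\leq0$
and $g\leq\sigma_a(D)\leq 1$.
\end{remark}

For completeness we derive the other descriptions of the extreme case. The only
additional ingredient is the classical blocking argument which originates with
James \cite{James}.

\begin{theorem}[{\cite[Theorem 3.8]{Bonet}}]\label{infinite}
For an infinite dimensional Banach space $X$, each of the following assertions
implies the others.
\begin{itemize}
\item[(i)] $G_a(X)=1$.
\item[(ii)] $\Cot(X)=\infty$.
\item[(iii)] For some (equivalently, for every) $\lambda>1$, each $\ell_\infty^n$
is $\lambda$-isomorphic to a subspace of $X$.
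\item[(iv)] There is no $p\in[2,\infty[$ for which $\Id_X$ is $(p,1)$-summing.
\item[(v)] $\ell_\infty$ is finitely representable in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (i)$\Leftrightarrow$(ii), and Proposition \ref{upper}
gives (i)$\Rightarrow$(iv). If (iii) holds for some $\lambda$, the unit vectors of
the spaces $\ell_\infty^n$ yield (ii). Condition (iii) for every $\lambda$ is
equivalent to (v), since a fine net of the dual sphere embeds any finite
dimensional normed space $\lambda$-isomorphically into some $\ell_\infty^n$. It
remains to deduce (iii), for every $\lambda$, from (iv).

Let $\omega(n)$ be the infimum of $W(x_1,\dots,x_n)$ over all families with
$\|x_i\|\geq1$. This function is non-decreasing and $\omega(1)=1$. Split $kn$ such
vectors into $k$ blocks of length $n$. Each block has a combination of norm at
least $\omega(n)$ with coefficients of modulus at most one. Therefore
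$\omega(kn)\geq\omega(k)\omega(n)$. If $\omega(k)=k^\theta$ for some $k\geq2$ and
$\theta>0$, then $\omega(n)\geq(n/k)^\theta$ for all $n$. Every family with
$\|x_1\|\geq\dots\geq\|x_N\|$ then satisfies
$\|x_n\|\leq(k/n)^\theta W(x_1,\dots,x_N)$, so $\Id_X$ is $(p,1)$-summing for
large $p$, contrary to (iv).

Thus $\omega\equiv1$. Given $n$ and $0<\eta<1$, take $x_1,\dots,x_n$ with
$\|x_i\|\geq1$ and $W(x_1,\dots,x_n)\leq1+\eta$. If $x=\sum_it_ix_i$ and
$\max_i|t_i|=|t_j|=1$, then
$$
1+\eta\geq\|x\|\geq\|2t_jx_j\|-\|2t_jx_j-x\|\geq2-(1+\eta)=1-\eta .
$$
This proves (iii) with $\lambda=(1+\eta)/(1-\eta)$.
\end{proof}

\section{The gap in Fr\'echet spaces}

For $\alpha\in cs(X)$ let $X_\alpha$ be the completion of
$(X/\ker\alpha,\alpha)$. The space $X$ is \textit{nuclear} if for each $\alpha$
there is $\beta\in cs(X)$, $\beta\geq\alpha$, such that the linking map
$X_\beta\to X_\alpha$ is nuclear. An operator $T:Y\to Z$ between Banach spaces is
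\textit{$2$-summing} if there is $c>0$ such that
$(\sum_i\|Tue_i\|^2)^{1/2}\leq c\|u\|$ for all $N$ and all linear maps
$u:\ell_2^N\to Y$, where $(e_i)_i$ is the canonical basis. We use Pietsch's
theorem that the composition of two $2$-summing operators is nuclear
\cite[Theorem 5.31]{DJT}.

\begin{theorem}[{\cite[Theorem 3.10]{Bonet}}]\label{nuclear}
(a) Every nuclear sequentially complete locally convex space $X$ has $G_a(X)=0$.

\noindent
(b) Every Fr\'echet space $X$ with $G_a(X)<1/2$ is nuclear.

\noindent
Consequently, for Fr\'echet spaces, nuclearity is equivalent both to $G_a(X)=0$
and to $G_a(X)<1/2$.
\end{theorem}

\begin{proof}
(a) Given $\alpha$, a nuclear representation of the linking map gives
$\alpha(x)\leq\sum_l\lambda_l|x_l'(x)|$, where $\lambda_l\geq0$,
$\sum_l\lambda_l<\infty$ and $|x_l'|\leq\beta$. Let $(b_n)_n$ be weakly summable
and let $B$ be the supremum of $\beta$ on the set \eqref{bounded}. Then
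$\sum_n|x_l'(b_n)|\leq B$ for every $l$, so
$\sum_n\alpha(b_n)\leq B\sum_l\lambda_l<\infty$. Hence
$\sigma_a(D)=\sigma_a^w(D)$ for all $D$.

(b) By Lemma \ref{finite}, $X$ has property $(P_r)$ for some $r<1/2$. Given
$\alpha$, take $m$ and $\gamma$ from Lemma \ref{hilbert}, and let
$u:\ell_2^N\to X$ be linear. Successive applications of that lemma with $n=2^j$
produce subspaces $\ell_2^N=E_0\supset E_1\supset\cdots$ with
$$
\dim(E_{j-1}/E_j)\leq m2^j,\qquad\|u|_{E_j}\|_\alpha\leq4^{-j}\|u\|_\gamma .
$$
The second inequality also holds for $j=0$, since $\alpha\leq\gamma$. Let $Q_j$ be
the orthogonal projection onto $E_{j-1}\ominus E_j$. For $h\in\ell_2^N$, the vector
$h-\sum_{j\leq J}Q_jh$ lies in $E_J$ and has norm at most $|h|$. Letting
$J\to\infty$, we obtain
$\alpha(uh)\leq\|u\|_\gamma\sum_{j\geq1}4^{1-j}|Q_jh|$. Since
$\sum_i|Q_je_i|^2=\rank Q_j\leq m2^j$, Minkowski's inequality gives
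$$
\Big(\sum_{i=1}^N\alpha(ue_i)^2\Big)^{1/2}
\leq\|u\|_\gamma\sum_{j\geq1}4^{1-j}(m2^j)^{1/2}\leq3\sqrt m\,\|u\|_\gamma .
$$
By density, the linking map $X_\gamma\to X_\alpha$ is $2$-summing. The same
argument, starting from $\gamma$, gives $\beta\geq\gamma$ such that
$X_\beta\to X_\gamma$ is $2$-summing. The composition $X_\beta\to X_\alpha$ is
nuclear.
\end{proof}

\end{document}
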